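# Simulating closed and open long-range spin systems in polynomial time: applications to Ising and cavity models

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a classical algorithm with proven error bounds for the quench dynamics of $N$ spins with Kac-normalized couplings $r^{-\alpha}$, in any dimension $D$ and for every $0\le\alpha<D$. Starting from a product state, it estimates any tensor-product observable to additive error $\varepsilon$ at cost $\mathrm{poly}(N/\varepsilon)\exp[O(t^{D/(D-\alpha)})]$, for times up to a power of $N$. The cost is polynomial at every fixed time and quasi-polynomial at polylogarithmic times. Earlier polynomial-time guarantees required either a short time, or a few-spin observable and a constant error. The algorithm extends to local Markovian dissipation, to sampling noisy adaptive measurements, and to cavity modes and non-Markovian reservoirs without a photon cut-off.

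## 1. Introduction

Trapped ions and atoms in cavities realize spin models whose couplings decay as $r^{-\alpha}$, with an exponent that can be smaller than the dimension $D$. Quench experiments measure both the magnetization and global quantities, such as the return probabilities that signal dynamical phase transitions [2]. Norambuena, Tancara and Coto [1] showed how to compute closed and open dynamics of this kind with dense matrices. Their first many-body example is the Kac-normalized transverse Ising chain with $\alpha=0.2$. Its propagator has $4^N$ entries and a Lindblad generator for it has $16^N$, so the approach is confined to small systems.

Several rigorous methods avoid this growth in restricted regimes. Matrix product states give polynomial cost for chains with $\alpha>2$ [3]. Cluster expansions handle short times on graphs of bounded degree [4]. Huang, Wang and Wu [5] recently extended them to long-range couplings, product observables, local noise and sampling. They obtain relative error, but the interaction strength per spin multiplied by the time must stay below a small constant. For all-to-all models, Lutz, Trivedi and Cirac [6] reach any fixed time for few-spin observables, at cost $N^{\exp[O(1+t^2)]\ln(2/\varepsilon)}$. This is polynomial only for constant $\varepsilon$. Mean-field theory becomes exact for local observables as $N\to\infty$ [7], but its error at a given $N$ cannot be reduced.

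Here we treat the whole range $0\le\alpha<D$, with global observables, inverse-polynomial additive error and no short-time condition. For the chain of Ref. [1] the cost becomes $\mathrm{poly}(N/\varepsilon)\,e^{O(t^{5/4})}$.

We split the couplings into a weak part and a smooth part, and replace only the smooth part by random fields. Such fields, centred on a running mean field, are known from exact stochastic methods for bosons [8], spins [9] and open systems [10]. In those methods every trajectory is a product state. Decoupling only part of an interaction was used for classical Ising measures in Ref. [11]. Our trajectories are entangled and evolve non-unitarily. The main work is to prove that they remain weakly entangled, that their collective fluctuations stay bounded, and that their overlaps can be computed.

Section 2 states the main result and proves it for closed systems. Section 3 treats dissipation, noisy measurements and bosonic reservoirs.

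## 2. Closed quantum systems

We consider $N$ spins $1/2$, prepared in a product state and evolving under ($\hbar=1$)

$$
H(t)=\sum_i h_i(t)+\sum_{\mu,\mu'}J_{\mu\mu'}\sigma_\mu\sigma_{\mu'} . \tag{1}
$$

The index $\mu$ labels a site and a Pauli axis, and $\mu\in i$ means that its site is $i$. The matrix $J$ is real and symmetric. Its on-site blocks only add a constant to $H$. The single-spin terms are arbitrary, with $\|h_i(t)\|\le b$.

The target is $\langle O\rangle_t$ for an operator $O=\bigotimes_iO_i$ with $\|O_i\|\le1$. This covers spin correlations, return probabilities and the characteristic function of the magnetization. For an error $0<\varepsilon\le1/2$ we set

$$
Q=2N(1+bt)/\varepsilon .
$$

Cost counts arithmetic operations, evaluations of standard functions and random draws. We assume that single-spin propagators can be computed.

To illustrate the method, take one collective term $\lambda A^2$. Here $A=\sum_iA_i$ is a sum of Hermitian single-spin operators with $\sum_i\|A_i\|^2=1$, so $\|A\|\le\sqrt N$. For real $\tau$ and $a$, put $\chi=\sqrt{|\tau|}\,(1-i\,\mathrm{sgn}\,\tau)$ and

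$$
G(a,\xi)=e^{-\chi\xi a+i\tau a^2}\bigotimes_i e^{(\chi\xi-2i\tau a)A_i}. \tag{2}
$$

Since $\chi^2=-2i\tau$, averaging over a standard normal variable $\xi$ gives

$$
\mathbb E\,G=e^{-i\tau A^2},\qquad \mathbb E\,G^\dagger G=e^{2|\tau|(A-a)^2}. \tag{3}
$$

The first identity is the Hubbard–Stratonovich transformation, and it holds for every $a$. The second shows that, when $a\approx\langle A\rangle$, the statistical error grows at a rate set by the variance of $A$. In a product state this variance is at most one. The same mechanism underlies the error bound of Ref. [8].

### 2.1. Long-range Ising model

Place $N=L^D$ spins on $\{1,\dots,L\}^D$ and take $J=K\otimes g$. Here $g$ is a real symmetric $3\times3$ matrix with $\|g\|\le1$, and

$$
K_{ij}=\frac{|i-j|^{-\alpha}}{\mathcal N}\quad(i\ne j),\qquad \mathcal N=\frac1{N-1}\sum_{i<j}|i-j|^{-\alpha}. \tag{4}
$$

The Ising chain of Ref. [1] has $D=1$, $g=-\mathrm{diag}(1,0,0)$ and $h_i=-B\sigma_i^z$.

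**Theorem 1.** Fix $D$ and $0\le\alpha<D$, and let $T=(1+t)^{D/(D-\alpha)}$. There are constants $c,C>0$, depending only on $D$ and $\alpha$, with the following property. If

$$
T\,(T+\ln Q)\le cN, \tag{5}
$$

then a randomized algorithm estimates $\langle O\rangle_t$ within $\varepsilon$, with probability at least $1-\varepsilon$, at cost $Q^Ce^{CT}$.

For $b$ and $1/\varepsilon$ polynomial in $N$, condition (5) holds until $T$ is of order $\sqrt N$. The cost is polynomial for $t=O((\ln N)^{1-\alpha/D})$. At a fixed time, polynomial cost does not even require (5): if it fails, then $N=O(\ln Q)$, and dense matrices have size polynomial in $Q$.

We deduce Theorem 1 from a statement that involves no geometry. Suppose that, up to on-site blocks,

$$
J=W+\sum_{k=1}^{r}\lambda_kv_kv_k^{\mathsf T},\qquad r\le3N, \tag{6}
$$

with real $\lambda_k$ and real unit vectors $v_k$. Define

$$
w=t\max_i\sum_{\mu\in i}\sum_{\mu'\notin i}|W_{\mu\mu'}|,\qquad
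m=t\sum_k|\lambda_k|,\qquad
s=t\max_i\sum_k|\lambda_k|\sum_{\mu\in i}v_{k\mu}^2 . \tag{7}
$$

Thus $w$ measures the weak couplings, $m$ the total noise, and $s$ the noise felt by one spin. Note that $m\le Ns$.

**Theorem 2.** There are absolute constants $c_0,C_0>0$ such that, if $w\le c_0$ and $s(m+\ln Q)\le c_0$, then $\langle O\rangle_t$ can be estimated within $\varepsilon$, with probability at least $1-\varepsilon$, at cost $Q^{C_0}e^{C_0m}$.

*Proof of Theorem 1 from Theorem 2.* Let $\alpha>0$. Split the integral

$$
|x|^{-\alpha}=\frac1{\Gamma(\alpha/2)}\int_0^\infty u^{\alpha/2-1}e^{-u|x|^2}\,du
$$

at $u=\ell^{-2}$. The range $u<\ell^{-2}$ defines a matrix $K^{\rm far}$, including its diagonal. The remaining range defines $K^{\rm near}$ off the diagonal.

Gaussian kernels are positive semidefinite, hence so is $K^{\rm far}$. Since $\mathcal N\ge\frac N2(\sqrt DL)^{-\alpha}$,

$$
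K^{\rm far}_{ii}=\frac{\ell^{-\alpha}}{\mathcal N\,\Gamma(1+\alpha/2)}\le\frac CN\Big(\frac L\ell\Big)^{\alpha}.
$$

For all $u>0$ we have $\sum_{x\in\mathbb Z^D\setminus\{0\}}e^{-u|x|^2}\le Cu^{-D/2}$. As $\alpha<D$, integration gives

$$
\sum_{j\ne i}K^{\rm near}_{ij}\le C(\ell/L)^{D-\alpha}.
$$

Set $W=K^{\rm near}\otimes g$. A Cholesky factorization of $K^{\rm far}$ and the spectral decomposition of $g$ give (6), with $s\le3tK^{\rm far}_{ii}$. Choose $(\ell/L)^{D-\alpha}=c'/(1+t)$ with $c'$ small. Then $w\le c_0$ and

$$
m\le Ns\le Ct(1+t)^{\alpha/(D-\alpha)}\le CT .
$$

Condition (5) now implies $s(m+\ln Q)\le c_0$. For $\alpha=0$, take $K^{\rm far}_{ij}=1/\mathcal N$ and $W=0$. ∎

Decoupling essentially all couplings corresponds to $\ell\sim1$, which gives $m\sim tN^{\alpha/D}$ and a stretched-exponential bound. Keeping $W$ inside the trajectories removes this dependence on $N$.

### 2.2. Weakly entangled wavefunctions

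Let $(V,E)$ be a multigraph without loops, with complex edge weights $\theta_e$. For $F\subseteq E$, write $\theta_F=\prod_{e\in F}\theta_e$ and let $F_i$ be the set of edges of $F$ at $i$. Given complex functions $f_i$ and a set $U\subseteq V$, define

$$
Z(U)=\sum_{F\subseteq E(U)}\theta_F\prod_{i\in U}f_i(F_i), \tag{8}
$$

where $E(U)$ consists of the edges with both ends in $U$.

The first lemma is of the same type as the randomized cluster expansions of Refs. [5, 12, 13]. We give a short proof based on the standard polymer recursion [14].

**Lemma 1.** Suppose that, for every $i$, $f_i(\emptyset)\ne0$, $|f_i|\le\Lambda|f_i(\emptyset)|$ and $\Lambda^2\sum_{e\ni i}|\theta_e|\le2^{-7}$. Then $Z(U)\neq0$ for all $U$, and

$$
\left|\frac{Z(U)}{f_i(\emptyset)\,Z(U\setminus i)}-1\right|\le\frac1{48}\qquad(i\in U). \tag{9}
$$

Moreover, $Z(U)$ can be estimated to relative error $\varepsilon$, with failure probability $\zeta$, using $\mathrm{poly}(|V|,|E|,1/\varepsilon,\ln(1/\zeta))$ operations and evaluations of the $f_i$.

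*Proof.* Divide $f_i(F_i)$ by $f_i(\emptyset)\Lambda^{|F_i|}$ and multiply each $\theta_e$ by $\Lambda^2$. This reduces the claim to the case $f_i(\emptyset)=\Lambda=1$. Separating the connected component of $i$ gives

$$
Z(U)=Z(U\setminus i)+\sum_\gamma\omega(\gamma)\,Z(U\setminus V_\gamma). \tag{10}
$$

Here $\gamma$ runs over the nonempty connected edge sets in $E(U)$ that touch $i$. Its vertex set is $V_\gamma$, and $\omega(\gamma)=\theta_\gamma\prod_{j\in V_\gamma}f_j(\gamma_j)$.

Open each edge of $E(U)$ independently with probability $16|\theta_e|$. These probabilities sum to at most $1/8$ at each vertex. Let $P(\gamma)$ be the probability that the open cluster of $i$ has edge set $\gamma$. It is an explicit product, and $|V_\gamma|\le|\gamma|+1\le2|\gamma|$ gives

$$
P(\gamma)\ge16^{|\gamma|}|\theta_\gamma|(7/8)^{|V_\gamma|}\ge12^{|\gamma|}|\omega(\gamma)| . \tag{11}
$$

We argue by induction on $|U|$. The ratio $Z(U\setminus V_\gamma)/Z(U\setminus i)$ is a product of at most $|\gamma|$ one-site ratios for smaller sets, each of modulus at most 2. Hence $Z(U)=(1+u)Z(U\setminus i)$, where

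$$
|u|\le\sum_\gamma P(\gamma)\,6^{-|\gamma|}\le\frac16\cdot\frac18 .
$$

This proves (9).

For the algorithm, let $R(U,i)=Z(U\setminus i)/Z(U)$ and list $V_\gamma$ as $j_1=i,j_2,\dots$. Equation (10) becomes

$$
R(U,i)=1-\sum_\gamma\omega(\gamma)\prod_{l=1}^{|V_\gamma|}R(U\setminus\{j_1,\dots,j_{l-1}\},j_l).
$$

Draw the open cluster $\gamma$ of $i$. If it has no edges, return 1. Otherwise estimate each factor in the product by an independent recursive call, and return $1-\omega(\gamma)P(\gamma)^{-1}\prod_l\widehat R_l$.

Counting open paths, the cluster has on average at most $\sum_{k\ge1}8^{-k}=1/7$ vertices other than $i$. A call therefore makes on average at most $2/7$ further calls, and the expected total number of calls is at most $7/5$.

By (11) and induction up the recursion tree, every output lies within $1/3$ of 1. By induction on $|U|$, its mean $x$ satisfies $x=1-ux$, so $x=R(U,i)$. Finally, $1/Z(U)$ is a product of $|U|$ such ratios, and we obtain each by averaging. Cutting off long runs and taking medians gives the stated guarantee. ∎

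We call a vector **dilute** if it has the form

$$
\psi=z\sum_{F\subseteq E}\theta_F\bigotimes_iu_i(F_i), \tag{12}
$$

with $z\neq0$ and, for every site $i$,

$$
\|u_i(\emptyset)\|=1,\qquad\|u_i(F_i)\|\le1,\qquad\sum_{e\ni i}|\theta_e|\le2^{-20}.
$$

The site spaces may have any dimension. For dilute $\psi$ and $\psi'$, the matrix element $\langle\psi'|\bigotimes_iO_i|\psi\rangle$ is $\bar z'z$ times a sum (8) on the disjoint union of their edge sets, with

$$
f_i(F_i,F_i')=\langle u_i'(F_i')|O_i|u_i(F_i)\rangle . \tag{13}
$$

Lemma 1 applies to this sum whenever $\Lambda\le64$. In particular, $\psi\ne0$.

The next lemma bounds collective fluctuations. It uses the known principle that the absence of zeros controls covariances [15].

**Lemma 2.** Let $A=\sum_iA_i$ be a sum of Hermitian single-site operators with $\sum_i\|A_i\|^2\le1$. Its variance in the normalized state of any dilute vector is at most 5.

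*Proof.* Write $A_i=\|A_i\|\hat A_i$ with $\|\hat A_i\|\le1$, and let $Z(y)=\langle\psi|\bigotimes_i(1+y_i\hat A_i)|\psi\rangle$. By Lemma 1 with $\Lambda=3$, this does not vanish when all $|y_i|\le1/2$.

Fix $i$ and write $Z=Z_0+y_iZ_1$. The function $\varphi=Z_1/Z_0$ is holomorphic in the other variables. It satisfies $|\varphi|\le2$, since otherwise $Z$ would have a zero with $|y_i|\le1/2$. Restrict $\varphi$ to a line $y_j=ye^{i\vartheta_j}$, with phases that align its first derivatives. Cauchy's estimate gives $\sum_{j\ne i}|\partial_j\varphi(0)|\le4$.

Now $\partial_j\varphi(0)$ is the covariance of $\hat A_i$ and $\hat A_j$. The covariance matrix is symmetric and has absolute row sums at most 5, so its norm is at most 5. ∎

Two trajectories can be nearly orthogonal at some sites. Then $f_i(\emptyset)$ is small and Lemma 1 does not apply. We show that either there are few such sites or the overlap is negligible.

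**Lemma 3.** Let $\psi,\psi'$ be dilute and $O=\bigotimes_iO_i$ with $\|O_i\|\le1$. Then $\langle\psi'|O|\psi\rangle$ can be estimated within $\varepsilon\|\psi\|\|\psi'\|$, with failure probability $\zeta$. The number of operations and evaluations of (13) is polynomial in $N$, the number of edges, $1/\varepsilon$ and $\ln(1/\zeta)$.

*Proof.* Let $S=\{i:|f_i(\emptyset)|<1/8\}$. Let $\psi_*$ be (12) with the sites in $S$ and their edges deleted. For $i\in S$, let $\pi_i$ project on $u_i(\emptyset)$. Put $Y_i=\pi_i+8(1-\pi_i)$ and $Y=\bigotimes_{i\in S}Y_i$.

Apply (9) at each site of $S$ to the sums for $\|\psi\|^2$ (with $\Lambda=1$) and $\|Y\psi\|^2$ (with $\Lambda=64$). Both reduce to the sum for $\|\psi_*\|^2$, so

$$
\|\psi_*\|^2\le(48/47)^{|S|}\|\psi\|^2,\qquad\|Y\psi\|^2\le(49/47)^{|S|}\|\psi\|^2. \tag{14}
$$

The same holds for $\psi'$. For $i\in S$ we have $\|Y_i'^{-1}O_iY_i^{-1}\|\le\frac18+\frac28+\frac1{64}=\frac{25}{64}$. Therefore

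$$
|\langle\psi'|O|\psi\rangle|\le(25/64)^{|S|}\,\|Y'\psi'\|\,\|Y\psi\|\le2^{-|S|}\|\psi\|\|\psi'\| .
$$

If $2^{|S|}>1/\varepsilon$, we return zero.

Otherwise, for each $i\in S$, add 1 to $f_i(\emptyset)$ and leave the other values of $f_i$ unchanged. Call the resulting sums $Z^+$. They satisfy Lemma 1 with $\Lambda=8$. The added term forces all edges at $i$ to be absent, so inclusion–exclusion gives

$$
\langle\psi'|O|\psi\rangle=\bar z'z\sum_{S'\subseteq S}(-1)^{|S'|}Z^+(V\setminus S').
$$

The term $S'=S$ has modulus at most $\|\psi_*\|\|\psi_*'\|$. By (9), restoring a site multiplies the modulus by at most $\frac98\cdot\frac{49}{48}$. Together with (14), this bounds each of the $2^{|S|}\le1/\varepsilon$ terms by $2^{|S|}\|\psi\|\|\psi'\|$. It suffices to estimate each term to relative error $\varepsilon^3$. ∎

### 2.3. Stochastic time evolution

Let $A_k=\sum_\mu v_{k\mu}\sigma_\mu$, and divide the time into $M$ steps of length $\delta=t/M$. Each step of the first-order product formula applies:

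- the single-spin propagators;
- the *weak gates* $e^{-2i\delta W_{\mu\mu'}\sigma_\mu\sigma_{\mu'}}$, one for each unordered pair $\mu,\mu'$ on different sites;
- the *collective gates* $e^{-i\tau A_k^2}$, with $\tau=\delta\lambda_k$.

The norms of the terms of $H$ sum to at most $N(b+w/t+m/t)$. The trace-norm error is therefore $O(N^2(bt+w+m)^2/M)$. Choose $M=\mathrm{poly}(Q,1+m)$ so that this error is at most $\varepsilon/4$ and $8N|\tau|\le1$. Let $\Psi_M$ be the state produced by the product formula.

One trajectory is generated as follows.

1. Go through the gates in order, storing the current vector $\psi$ as a list of factors. Append single-spin propagators and weak gates unchanged.
2. At a collective gate, compute a real estimate $a$ of $\langle A_k\rangle_\psi=\langle\psi|A_k|\psi\rangle/\|\psi\|^2$. Then draw a fresh $\xi$ and append $G(a,\xi)$.
3. After each such step, test every site. A *run* is a product $X$ of consecutive single-spin factors at that site, omitting the weak gates and the scalar in (2). Every run must satisfy $\frac14\le X^\dagger X\le4$. If one fails, stop and output the zero vector.
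4. If no test fails, output the final $\psi$.

We first check that $\psi$ is dilute as long as no test has failed. Each weak gate is a multiple of $1+\theta_e\sigma_\mu\sigma_{\mu'}$ with $\theta_e=-i\tan(2\delta W_{\mu\mu'})$, so $\sum_{e\ni i}|\theta_e|\le4w$. Expanding these gates gives a sum of the form (12).

In this sum, $u_i(F_i)$ is obtained from a unit vector by at most $|F_i|+1$ runs separated by Pauli matrices. For $F_i\ne\emptyset$ it follows that

$$
\|u_i(F_i)\|/\|u_i(\emptyset)\|\le2^{|F_i|+2}\le8^{|F_i|}.
$$

Moving these factors into the edge weights multiplies each weight by 64. So $\psi$ is dilute if $256w\le2^{-20}$.

The numbers (13) are computed by multiplying $2\times2$ matrices. Lemma 3 therefore gives $a$ within $1/2$, with failure probability at most $1/(8N)$, at polynomial cost. We clip $a$ to $[-\sqrt N,\sqrt N]$. Conditionally on the past, we then have $\mathbb E(a-\langle A_k\rangle_\psi)^2\le1$.

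**Lemma 4.** Suppose that $w\le2^{-28}$ and $s\le1/20$. Let $\psi$ be the output of one trajectory and $P_{\rm stop}$ the probability that a test fails. Then

$$
\mathbb E\|\psi\|^2\le e^{24m},\qquad
\|\mathbb E\psi-\Psi_M\|\le e^{12m}P_{\rm stop}^{1/2},\qquad
P_{\rm stop}\le12NM^2(r+1)^2e^{-1/(100s)} .
$$

*Proof.* **Norm.** Since $2|\tau|\,\|A_k-a\|^2\le1$, equation (3) gives $\mathbb E_\xi G^\dagger G\le1+4|\tau|(A_k-a)^2$. The vector entering each collective step is dilute. By Lemma 2, the step multiplies its squared norm on average by at most $1+4|\tau|(5+1)$. The other gates preserve the norm, and the values $|\tau|$ sum to $m$. Hence the last vector $\psi_{\rm last}$ reached by the trajectory, whether or not it fails the test, obeys $\mathbb E\|\psi_{\rm last}\|^2\le e^{24m}$.

**Bias.** Apply to the current vector all the remaining exact gates. By (3), the result is a martingale with initial value $\Psi_M$, because $a$ is chosen before $\xi$. Errors in $a$ therefore cause no bias. Stop this martingale at the first failed test. The exact gates preserve the norm, so

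$$
\|\Psi_M-\mathbb E\psi\|\le\mathbb E\big[\|\psi_{\rm last}\|\,\mathbf 1_{\rm stop}\big].
$$

The Cauchy–Schwarz inequality gives the second bound.

**Stopping.** Fix a site $i$, the two ends of a run, and a unit vector $x\in\mathbb C^2$. Follow $y=\|Xx\|^2$ as the factors of the run are appended, and freeze it if the trajectory stops.

Single-spin propagators leave $y$ unchanged. A collective step multiplies $y$ by $\langle e^{2\sqrt{|\tau|}\,\xi A_{k,i}}\rangle$. Here $A_{k,i}$ is the part of $A_k$ on site $i$, and the expectation is taken in a normalized state independent of $\xi$. For real $q$ with $|q|\ge1$, Jensen's inequality gives

$$
\mathbb E_\xi\big\langle e^{2\sqrt{|\tau|}\,\xi A_{k,i}}\big\rangle^q\le\mathbb E_\xi\big\langle e^{2q\sqrt{|\tau|}\,\xi A_{k,i}}\big\rangle\le e^{2q^2|\tau|\|A_{k,i}\|^2}.
$$

Since $\|A_{k,i}\|^2=\sum_{\mu\in i}v_{k\mu}^2$, we obtain $\mathbb E\,y^q\le e^{2q^2s}$. Markov's inequality with $q=\pm\ln(4/3)/(4s)$ shows that $y\notin[3/4,4/3]$ with probability at most $2e^{-1/(100s)}$.

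Suppose that $y\in[3/4,4/3]$ for each of the six Pauli eigenstates $x$. Write $X^\dagger X-1=d_0+\mathbf d\cdot\boldsymbol\sigma$. Then $|d_0|+|d_j|\le1/3$ for $j=1,2,3$, so $\|X^\dagger X-1\|\le1/\sqrt3$ and the run passes the test. There are at most $M^2(r+1)^2$ runs per site. A union bound finishes the proof. ∎

*Proof of Theorem 2.* We have $\ln(NM(r+1)/\varepsilon)=O(m+\ln Q)$. For small $c_0$, Lemma 4 therefore bounds the bias by $\varepsilon/18$.

Generate $n=\lceil Ce^{24m}/\varepsilon^3\rceil$ independent trajectories $\psi^{(l)}$, and let $\Phi=n^{-1}\sum_l\psi^{(l)}$. Then $\mathbb E\|\Phi-\mathbb E\psi\|^2\le e^{24m}/n$. By Markov's inequality, with probability at least $1-\varepsilon/2$,

$$
\|\Phi-\Psi_M\|\le\frac\varepsilon9,\qquad\frac1n\sum_l\|\psi^{(l)}\|^2\le\frac{4e^{24m}}\varepsilon . \tag{15}
$$

On this event, $\langle\Phi|O|\Phi\rangle$ is within $\varepsilon/4$ of $\langle\Psi_M|O|\Psi_M\rangle$, and hence within $\varepsilon/2$ of $\langle O\rangle_t$.

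Estimate the $n^2$ matrix elements $\langle\psi^{(l')}|O|\psi^{(l)}\rangle$ by Lemma 3, with accuracy $\varepsilon^2e^{-24m}/8$ and failure probability $\varepsilon/(2n^2)$. By (15), this adds an error of at most $\varepsilon/2$. Every step has cost polynomial in $Q$ and $e^m$. ∎

## 3. Open quantum dynamics

Lemmas 1–3 do not depend on the dimension of the site spaces. We use this freedom to include environments.

### 3.1. Markovian dissipation

Consider the master equation

$$
\frac{d\rho}{dt}=-i[H(t),\rho]+\sum_i\mathcal L_i(t)\rho , \tag{16}
$$

where each $\mathcal L_i(t)$ is a single-spin Lindblad generator of diamond norm at most $b$. This includes the $N$-spin version of the dissipative Ising model of Ref. [1], with a different decay rate for each spin.

**Theorem 3.** Theorems 1 and 2 hold for (16), with any pure or mixed product initial state.

*Proof.* Channels contract the trace norm, so the product formula has the same order of error. Purify each initial spin state. Dilate each single-spin channel to an isometry $\mathbb C^2\to\mathbb C^2\otimes\mathbb C^4$, with a fresh ancilla at every step. Use the same isometries in all trajectories, and regard each spin together with its ancillas as one site. Then $\Psi_M$ purifies the discretized state.

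A run $X$ now maps $\mathbb C^2$ into a larger space, but $X^\dagger X$ is still a $2\times2$ matrix. Earlier ancillas are spectators and do not affect its bounds. Isometries preserve norms, so the proofs of diluteness and of Lemma 4 are unchanged.

The ancillas never have to be stored. To evaluate (13), propagate the $2\times2$ matrix $\mathrm{Tr}_{\rm anc}|u_i(F_i)\rangle\langle u_i'(F_i')|$. Factors of the ket act on the left, adjoints of factors of the bra act on the right, and each shared isometry acts as its channel. The matrices $X^\dagger X$ are obtained in the same way from the adjoint channels. ∎

### 3.2. Measurements with readout noise

At time $t$, measure the spins one by one. The next spin and its basis may depend on earlier outcomes through any efficiently computable rule. Each outcome is replaced by a fair coin with probability $\nu\in(0,1]$. A projector $\Pi$ is thus replaced by $(1-\nu)\Pi+\nu/2$.

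**Theorem 4.** For closed dynamics or for (16), the measurement record can be sampled within total variation distance $\varepsilon$. The hypotheses and cost are those of Theorem 2 with $w\le c_0\nu$, or those of Theorem 1 with $T=(1+t/\nu)^{D/(D-\alpha)}$.

*Proof.* For a partial record $x$, let $E_x$ be the tensor product of the corresponding noisy projectors. Each factor of $E_x^{1/2}$ has condition number at most $\sqrt{2/\nu}$. Applying $E_x^{1/2}$ to a trajectory therefore multiplies its edge weights by at most $2/\nu$, after renormalization. For $w\le c_0\nu$ the result is still dilute. In the proof of Theorem 1, this condition is met by taking $(\ell/L)^{D-\alpha}=c'/(1+t/\nu)$.

Construct $\Phi$ satisfying (15), and let $p(x)=\langle\Phi|E_x|\Phi\rangle$. Apply Lemma 3 with accuracy $\varepsilon'$ to the vectors $E_x^{1/2}\psi^{(l)}$. This gives an estimate $\hat p(x)$, which we may take nonnegative, with

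$$
\Delta(x):=|\hat p(x)-p(x)|\le\frac{\varepsilon'}n\sum_l\langle\psi^{(l)}|E_x|\psi^{(l)}\rangle .
$$

The operators $E_x$ for records of a given length sum to the identity. For each length, (15) thus gives $\sum_x\Delta(x)\le4\varepsilon'e^{24m}/\varepsilon$.

Draw each new outcome with probabilities proportional to $\hat p(x0)$ and $\hat p(x1)$, choosing arbitrarily if both vanish. This conditional distribution is within $[\Delta(x0)+\Delta(x1)]/p(x)$ of the exact one for $\Phi$. Average over $x$ with weight $p(x)/\|\Phi\|^2$ and sum over the $N$ rounds. The total error is at most $4N\varepsilon'e^{24m}/(\varepsilon\|\Phi\|^2)$.

Choose $\varepsilon'=\varepsilon^2e^{-24m}/N$, and take a union bound over the $2Nn^2$ calls to Lemma 3 that are actually made. The sampled distribution is within $O(\varepsilon)$ of the true one. Rescaling $\varepsilon$ completes the proof. ∎

A restriction on $\alpha$ is necessary here. For $D=3$ and $\alpha>3$, the factor $\mathcal N$ is bounded. Single-spin pulses of polynomial strength can then cancel all Ising couplings except those on a chosen matching of neighbours [16]. Six matchings prepare a three-dimensional cluster state in constant time. Adaptive measurements on this state are universal for quantum computation below a constant noise threshold [17]. For small $\nu$, polynomial-time sampling at every fixed time therefore holds for $\alpha<3$ and fails for $\alpha>3$, unless $\mathsf{BPP}=\mathsf{BQP}$.

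### 3.3. Cavity modes and non-Markovian reservoirs

Finally, add to $H(t)$ at most $N$ terms $A_q\otimes B_q(t)$, where $A_q=\sum_\mu v_{q\mu}\sigma_\mu$ with a real unit vector $v_q$. Each $B_q(t)$ is a linear bosonic field in the interaction picture. The bosons start in a thermal state, uncorrelated with the spins.

After the usual purification, this state is a Fock vacuum and $B_q(t)=\hat a(g_q(t))+\hat a^\dagger(g_q(t))$. The inner products of the vectors $g_q(t)$ are the reservoir correlation functions, which we take as given. We assume

$$
\|g_q(t)\|=\kappa_q,\qquad\|g_q(t)-g_q(t')\|\le\kappa_q\,(b|t-t'|)^{1/4}. \tag{17}
$$

For a spectral density $\mathcal J$ at inverse temperature $\beta$, the squares of these two norms are the integrals of $\mathcal J(\omega)\coth(\beta\omega/2)$ against $1$ and against $2-2\cos\omega(t-t')$. So (17) holds, for a suitable $b$, when $\kappa_q$ is finite and $\mathcal J(\omega)=O(\omega^{-3/2})$ at high frequency. This includes single cavity modes and both spectral densities used in the example of Ref. [1].

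**Theorem 5.** Theorem 2 and its extensions in Theorems 3 and 4 remain valid for spin observables and spin measurements, if each reservoir term is counted in (7) as one more pair $(\lambda,v)=(\kappa_q,v_q)$.

*Proof.* **Discretization.** Add the gates $e^{-i\delta A_qB_q(t_j)}$ to step $j$ of the product formula. Let $\hat n$ be the boson number. The canonical commutation relations give

$$
\|B_qB_{q'}\psi\|\le C\kappa_q\kappa_{q'}\|(\hat n+1)\psi\|,\qquad
\big|\langle[(\hat n+1)^2,A_qB_q]\rangle\big|\le C\sqrt N\kappa_q\langle(\hat n+1)^2\rangle^{3/4}.
$$

Spin channels do not change the distribution of $\hat n$. Integrating the second bound gives $\langle(\hat n+1)^2\rangle^{1/4}\le1+C\sqrt N\,m$ along any sequence of exact and discretized steps.

Expand an exact step and a discretized step to first order, with integral remainders. Each remainder contains at most two field operators, so the first bound makes its trace norm at most $\mathrm{poly}(Q,1+m)/M^2$. By (17), the first-order terms differ by at most $\mathrm{poly}(Q,1+m)/M^{5/4}$. After summing over the steps, a polynomial $M$ still suffices.

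**Trajectories.** Drop the index $q$. The operators $A_\pm=A\pm B/\kappa$ commute, and $AB=\frac\kappa4(A_+^2-A_-^2)$. Apply (2) to each square, treating the reservoir as one more tensor factor.

Exponentials of linear fields map coherent states to multiples of coherent states. Every trajectory is therefore a dilute vector times a coherent state. The overlaps of the coherent states, and the means $\langle B\rangle$, follow explicitly from the correlation functions.

Choose $a=a_{\rm s}\pm\langle B\rangle/\kappa$, where $a_{\rm s}$ is the estimate of $\langle A\rangle$ used before. In a coherent state, $B/\kappa$ is Gaussian with variance one, and it is independent of the spins. Hence

$$
\big\langle e^{2|\tau|(A_\pm-a)^2}\big\rangle=(1-4|\tau|)^{-1/2}\Big\langle\exp\frac{2|\tau|(A-a_{\rm s})^2}{1-4|\tau|}\Big\rangle .
$$

If $16N|\tau|\le1$, Lemma 2 bounds the mean of this expression by $e^{C|\tau|}$. The stopping test involves only the spin factors. Lemma 4 thus holds with different absolute constants, and the remaining arguments are unchanged. ∎

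For example, take $N$ inequivalent atoms coupled to a cavity or a common reservoir, with $\kappa=O(1)$ and $v_\mu=O(N^{-1/2})$. This adds $O(t)$ to $m$ and $O(t/N)$ to $s$. The bound of Theorem 1 then holds with the power-law couplings, local decay and the reservoir all present. No photon cut-off, rotating-wave approximation or Markov approximation for the reservoir is needed.

## 4. Concluding remarks

We have shown that quenches of Kac-normalized spin systems with $\alpha<D$ can be simulated in polynomial time at every fixed time, in any dimension, with or without an environment. The bounds apply to arbitrary product observables and to noisy measurement records. They do not require permutation symmetry or stable mean-field dynamics.

The guarantee for observables is additive. A return probability $P$ is resolved at a cost polynomial in $1/P$, so the rate function of a dynamical phase transition remains expensive when $P$ is exponentially small. The constants are conservative, and the algorithm has not been tested numerically. The marginal case $\alpha=D$, sampling without readout noise, and the best dependence on time remain open.
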